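\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}(2)}
\newcommand{\so}{\mathfrak{so}(3)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Lie--Hamilton systems on the plane:}
\vskip 0.25cm
\centerline{\Large\bf singular points, global structure and applications}
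\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The classification of Lie--Hamilton systems on the plane due to Ballesteros, Blasco, Herranz, de Lucas and Sard\'on is local and holds around generic points. We treat all points, for smooth systems and an arbitrary smooth Poisson structure on any connected surface. At a non-generic point, either all Poisson brackets of the Hamiltonians vanish to infinite order, or the Lie--Hamilton algebra is equivalent to exactly one member of five explicit classes, whose parameters are integers. We prove that the first alternative admits no classification by Borel numerical invariants, and we determine which Lie algebras occur in it. We then describe Lie--Hamilton algebras globally and list, up to isomorphism, all finite-dimensional real Lie algebras of smooth Hamiltonian vector fields on the plane. The results are applied to oscillators, Riccati and Buchdahl equations and a predator--prey model.
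\end{abstract}

\bigskip\noindent
{\bf MSC 2020:} 34A26 (Primary), 17B66, 53D17, 37J06 (Secondary)

\section{Introduction}

A {\it Lie system} is a non-autonomous system of first-order differential equations whose right-hand side stays in a fixed finite-dimensional Lie algebra of vector fields. It is a {\it Lie--Hamilton system} when these vector fields are Hamiltonian for some Poisson structure \cite{CLS}. Classifying such systems therefore means classifying finite-dimensional Lie algebras of Hamiltonian vector fields, or the Lie algebras formed by their Hamiltonian functions, the {\it Lie--Hamilton algebras}.

On the plane, the starting point is Lie's list of Lie algebras of vector fields, in the real form given by Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO}. Ballesteros, Blasco, Herranz, de Lucas and Sard\'on \cite{BBHLS} extracted the Hamiltonian members of that list. They proved that there are twelve classes around a {\it generic point}, that is, a point near which the vector fields span a distribution of constant rank. Superposition rules for these classes were derived in \cite{BHLS}, and Lange and de Lucas \cite{LL} gave models for the transitive ones on coadjoint orbits and homogeneous spaces.

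Genericity excludes isolated common equilibria, isolated invariant curves and the boundary of the zero set of the Poisson bivector. Moreover, in the smooth category a local result does not even determine the abstract Lie algebra, since a vector field may vanish on an open set without being zero. The purpose of this paper is to settle both questions. All our data are only assumed to be $C^\infty$, and no condition is imposed on the Poisson structure.

Call a point {\it flat} if all Poisson brackets of the Hamiltonians vanish there to infinite order. Our main result, Theorem \ref{Local}, states that at every non-generic point which is not flat, the Poisson structure and the Lie--Hamilton algebra can be brought simultaneously into exactly one of the normal forms S$_1$--S$_5$ of Table \ref{table2}. No continuous parameters appear. In particular, the Poisson bivector is either symplectic at such a point or vanishes to first order along a smooth curve. Only two of the twelve generic classes, I$_5$ and I$_{14A}$, can degenerate in this way.

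One would like to have such a list at flat points too. We show that this is impossible: already for a two-dimensional Lie algebra on the standard symplectic plane, flat germs cannot be separated by countably many Borel invariants (Proposition \ref{Wild}). Their algebraic structure can nevertheless be determined exactly (Theorem \ref{Flat}).

Next we pass from local to global. Theorem \ref{Global} describes every Lie--Hamilton algebra on a connected surface. As a consequence, Corollary \ref{Abstract} lists all finite-dimensional real Lie algebras which can be realised by smooth Hamiltonian vector fields on the plane. This list is strictly larger than the one obtained at generic points. For instance, it contains $\mathfrak h_2\oplus\mathfrak h_2$, where $\mathfrak h_2$ is the non-abelian two-dimensional Lie algebra.

Some earlier work is close to parts of ours. The local problem for {\it analytic} Hamiltonian vector fields was the subject of a seminar talk by de Lucas \cite{dL}. Only its title and outline were available to us, so we claim no priority for the local analytic case. The form S$_1$ is a Hamiltonian version of the smooth linearisation theorem of Cairns and Ghys \cite{CG}; see also \cite{Mi} for symplectic linearisation. Quantum counterparts of S$_1$, S$_2$ and of S$_4$ with $b=0$ appear among the finite-dimensional Lie subalgebras of the Weyl algebra, which were classified up to isomorphism by Rausch de Traubenberg, Slupinski and Tanas\u a \cite{RST}. The gap between smooth and analytic actions of general Lie algebras is discussed by Hirsch \cite{Hi}.

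The paper is organised as follows. Section 2 fixes the terminology and Section 3 recalls the result of \cite{BBHLS}. Section 4 gives normal forms for an eigenfunction of a Hamiltonian vector field, and Section 5 studies Lie--Hamilton algebras on their open orbits. With these tools, Section 6 proves the local classification and Section 7 deals with flat points. The global results are in Section 8 and the applications in Section 9. Section 10 comments on what remains open.

\section{Preliminaries}

Throughout, $M$ is a connected smooth surface without boundary and $\Lambda$ is a smooth bivector on $M$, which is automatically Poisson. We put $\{f,g\}=\Lambda(\dd f,\dd g)$ and $X_f=\{\cdot,f\}$. In coordinates,
\[
\Lambda=F\,\partial_x\wedge\partial_y,\qquad \{f,g\}=F(f_xg_y-f_yg_x),\qquad X_f=F(f_y\partial_x-f_x\partial_y).
\]
The map $f\mapsto -X_f$ is a morphism of Lie algebras. A function is {\it flat} at $p$ if its Taylor series at $p$ is zero. A {\it unit} is a smooth germ with non-zero value at the base point.

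\begin{definition}
A {\it Lie--Hamilton algebra} on $M$ is a finite-dimensional Lie subalgebra $\cH$ of $(C^\infty(M),\{\cdot,\cdot\})$ containing the constants. We write
\[
V=\{X_f\mid f\in\cH\},\qquad \cN=\{\cH,\cH\}
\]
for its Lie algebra of vector fields and its derived algebra. Two pairs $(\Lambda,\cH)$, or two germs of such pairs, are {\it equivalent} if a diffeomorphism carries one onto the other.
\end{definition}

Every finite-dimensional Lie algebra $V$ of Hamiltonian vector fields arises in this way. Indeed, choose Hamiltonians $h_i$ for a basis of $V$. Each $\{h_i,h_j\}$ is a linear combination of the $h_k$ plus a Casimir function. The $h_i$, these finitely many Casimir functions and $1$ span a suitable $\cH$. Hence our results apply to the minimal Lie algebra of every Lie--Hamilton system on $M$.

\begin{definition}
A point $p\in M$ is {\it regular} if some element of $\cN$ is non-zero at $p$, and {\it singular} otherwise. It is {\it flat} if all elements of $\cN$ are flat at $p$. A singular point which is not flat is {\it of finite type}. The open set of regular points is denoted by $R$, and its connected components are the {\it open orbits}.
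\end{definition}

Since $\{f,g\}(p)\neq0$ exactly when $X_f(p)$ and $X_g(p)$ are independent, $R$ is the set where $V$ has rank two. Points of finite type lie on the boundary of $R$. Thus they are precisely the non-generic points which are not flat. Generic points of rank at most one are flat; those of rank one form the classes I$_1$ and I$_{12}$ of \cite{BBHLS}.

\begin{example}
Let $\Lambda=\partial_x\wedge\partial_y$ and $\cH=\langle 1,y,\varphi(y)e^x\rangle$. The singular points are those with $\varphi(y)=0$. They are flat or of finite type according to whether $\varphi$ is flat at $y$ or not.
\end{example}

\section{The classification at regular points}

We use the following part of the classification in \cite[Sections 4 and 6, Table 3]{BBHLS}, with the Hamiltonians written up to a change of basis.

\begin{theorem}[\cite{BBHLS}]\label{Generic}
Around every regular point there are coordinates in which $\cH$ is one of the Lie algebras of Table \ref{table1} and $\Lambda$ is a non-zero constant multiple of the corresponding bivector.
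\end{theorem}

\begin{table}[ht]
\caption{\small The classes of rank two in \cite{BBHLS}, with $\Lambda=F\partial_x\wedge\partial_y$. Here $E$ is a non-zero finite-dimensional space of functions of $x$ which is stable under $\dd/\dd x$, hence a space of exponential polynomials, and $\rho=1+x^2+y^2$.}
\label{table1}
\medskip\centering\small
\begin{tabular}{llll}
\hline
Kind & \# & $\cH$ is spanned by & $F$\\
\hline
Heisenberg & P$_1$ & $1,\ x,\ y,\ x^2+y^2$ & $1$\\
 & P$_5$ & $1,\ x,\ y,\ x^2,\ xy,\ y^2$ & $1$\\
 & I$_8$ & $1,\ x,\ y,\ xy$ & $1$\\
 & I$_{14B}$ & $y$ and $E$, where $x\in E$ & $1$\\
 & I$_{16}$ & $1,\ x,\ y,\ xy,\ x^2,\dots,x^{r+1}$, where $r\geq1$ & $1$\\[3pt]
Simple & P$_2$ & $1,\ 1/y,\ x/y,\ (x^2+y^2)/y$ & $y^2$\\
 & P$_3$ & $1,\ 1/\rho,\ x/\rho,\ y/\rho$ & $\rho^2$\\
 & I$_4$ & $1,\ 1/(x-y),\ (x+y)/(x-y),\ xy/(x-y)$ & $(x-y)^2$\\
 & I$_5$ & $1,\ 1/y^2,\ x/y^2,\ x^2/y^2$ & $y^3$\\[3pt]
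Exponential & I$_{14A}$ & $1$, $y$ and $E$, where $1\notin E$ & $1$\\
\hline
\end{tabular}
\end{table}

When $F=1$, a linear change of coordinates removes the constant factor. We have grouped the classes into three kinds:
\begin{itemize}
\item In the {\it Heisenberg} kind, $1$ is a bracket of two elements of $\cH$.
\item In the {\it simple} kind, $\cH=\R\oplus\fs$ with $\fs\simeq\sltwo$ or $\fs\simeq\so$.
\item In the {\it exponential} kind, $\cN=E$ is abelian and $\dd/\dd x$ is invertible on it.
\end{itemize}

\begin{lemma}\label{Cont}
Let $\Omega\subset M$ be open and connected, and suppose that each of its points has a chart in which all elements of $\cH$ are analytic. Let $f_1,\dots,f_k\in\cH$ and let $\Psi$ be analytic on $\R^k$. If $\Psi(f_1,\dots,f_k)$ vanishes near one point of $\Omega$, it vanishes on $\Omega$.
\end{lemma}
\begin{proof}
The set of points at which this function has zero germ is open and closed in each such chart.
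\end{proof}

By Theorem \ref{Generic}, the lemma applies to every open orbit $O$. Hence $\cH|_O$ is isomorphic to its germ at any point of $O$, and each open orbit has a well-defined kind.

\section{Eigenfunctions of Hamiltonian vector fields}

In this section all objects are germs at a point $p$. We fix $H$ with $H(p)=0$ and write $X=X_H$.

\begin{lemma}\label{Prep}
Suppose that $X$ acts invertibly on a finite-dimensional space of germs which contains a non-flat germ. Then there are coordinates centred at $p$ and a unit $G$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $H=y$ and $X=\partial_x$;
\item $H=y$ and $X=xG\,\partial_x$;
\item $H=xy$ and $X=G\,(x\partial_x-y\partial_y)$;
\item $H=\pm(x^2+y^2)$ and $X=G\,(y\partial_x-x\partial_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X(p)\neq0$, take $y=H$ and let $x$ solve $Xx=1$, $x(p)=0$. This gives (a).

Let $X(p)=0$. If the linear part of $X$ were nilpotent, $X$ would act nilpotently on the $k$-jets at $p$ for every $k$. It acts invertibly on the $k$-jets of the given space, so all these jets would be zero, contrary to the hypothesis. Thus the linear part is not nilpotent.

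If $F(p)=0$, the linear part is $v\mapsto \dd F_p(v)\,(H_y,-H_x)(p)$. It has rank at most one, so its trace is non-zero, which means that $\dd F\wedge\dd H\neq0$ at $p$. Taking $F$ and $H$ as new coordinates gives (b).

If $F(p)\ne0$, then $\dd H_p=0$ and the linear part is traceless, hence invertible. So $H$ has a non-degenerate critical point, and the Morse lemma gives (c) or (d).
\end{proof}

\begin{proposition}\label{Eigen}
Let $w$ be a real non-flat germ with $w(p)=0$ and $Xw=\lambda w$, where $\lambda\in\R\setminus\{0\}$. There are coordinates centred at $p$ in which, up to non-zero constant factors in $H$ and $w$, one of the following holds for some integers $a,b$:
\[
\begin{array}{lllll}
\text{(a)}&\Lambda=\partial_x\wedge\partial_y,& H=y,& w=(ye^x)^b,& b\geq1;\\[2pt]
\text{(b)}&\Lambda=x\,\partial_x\wedge\partial_y,& H=y,& w=x^ay^b,& a\geq1,\ b\geq0;\\[2pt]
\text{(c)}&\Lambda=\partial_x\wedge\partial_y,& H=xy,& w=x^ay^b,& a>b\geq0.
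\end{array}
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{Prep} to $\langle w\rangle$. If $X(p)=0$, the lowest homogeneous term of $w$ is an eigenvector, with eigenvalue $\lambda$, of the linear part of $X$. This rules out (d), where all eigenvalues are imaginary. In cases (b) and (c) we write $\sum_jc_j(y)x^j$ for the Taylor expansion of $w$ in $x$.

\smallskip
{\it Case (a).} Up to a constant factor, $w=e^{\lambda x}y^bu(y)$ with $b\geq1$ and $u(0)=1$. The coordinates $(\lambda x+\log u(y))/b$ and $by/\lambda$ give the required form.

\smallskip
{\it Case (b).} Let $\sum_iG_i(y)x^i$ be the Taylor expansion of $G$ in $x$. The equation $Xw=\lambda w$ yields
\begin{equation}\label{Rec}
(\lambda-jG_0)\,c_j=\sum_{i<j}i\,G_{j-i}\,c_i .
\end{equation}
Let $a$ be the least index for which $c_a$ is not flat at $0$. By (\ref{Rec}), $\lambda=aG_0(0)$, so $a\geq1$. For $j<a$ the factor $\lambda-jG_0$ is a unit, and by induction $c_j=0$ as a germ. Hence $(\lambda-aG_0)c_a=0$. As $c_a$ is $y^b$ times a unit for some $b\geq0$, we get $aG_0\equiv\lambda$.

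We can now write $w=x^aU$, and the equation becomes $U_x=BU$, where $B=(\lambda-aG)/(xG)$ is smooth. Therefore
\[
U=c_a(y)\exp\int_0^xB(s,y)\,\dd s,
\]
and $w$ is $x^ay^b$ times a unit. Absorbing an $a$-th root of the modulus of this unit into $x$, we obtain $H=y$ and $w=\pm x^ay^b$. In these coordinates $Xw=\lambda w$ forces $F=\lambda x/a$. It remains to rescale $y$.

\smallskip
{\it Case (c).} The monomials of a given degree have distinct eigenvalues for $x\partial_x-y\partial_y$. So the lowest term of $w$ is a multiple of a single monomial $x^ay^b$, and $\lambda=(a-b)G(0)$. In particular $a\neq b$.

We claim that $c_j=0$ for $j<a$. Suppose that $j<a$ and that $c_i=0$ for all $i<j$. Then
\[
y\,c_j'=\Big(j-\frac{\lambda}{G(0,y)}\Big)c_j=\big(j-a+b+O(y)\big)\,c_j .
\]
On each side of $y=0$, the function $c_j$ is therefore either zero or asymptotic to a non-zero multiple of $|y|^{j-a+b}$. But $w$ has order $a+b$ at $p$, so $c_j=O(|y|^{a+b-j})$, and $a+b-j>j-a+b$. This proves the claim.

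Thus $w$ vanishes to order at least $a$ along $x=0$ and, by symmetry, to order at least $b$ along $y=0$. By Hadamard's lemma $w=x^ay^bU$, and $U$ is a unit because of the form of the lowest term. In the coordinates
\[
x\,|U|^{1/(a-b)},\qquad y\,|U|^{-1/(a-b)}
\]
we still have $H=xy$, and $w=\pm x^ay^b$. Now $Xw=\lambda w$ forces $F=\lambda/(a-b)$. Rescale $y$ and, if $a<b$, apply $(x,y)\mapsto(y,-x)$.
\end{proof}

\section{Lie--Hamilton algebras and their open orbits}

The boundary of an open orbit consists of singular points. As $M$ is connected, an open orbit whose closure lies in $R$ is the whole of $M$. We first show that this happens for most classes of Table \ref{table1}.

\begin{proposition}\label{Heis}
If an open orbit $O$ is of Heisenberg kind, then $O=M$. Moreover, $\cH$ is the pull-back of the corresponding algebra of Table \ref{table1} by a Poisson local diffeomorphism $M\to\R^2$.
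\end{proposition}
\begin{proof}
Choose $u,v\in\cH$ which coincide with $x,y$ in a chart of Theorem \ref{Generic}. By Lemma \ref{Cont}, $\{u,v\}=1$ on $O$, hence on its closure. So $O=M$, and $(u,v)$ is a Poisson local diffeomorphism. In the chart, each $f\in\cH$ equals $P(u,v)$ for a function $P$ in the model, and every such $P$ occurs. By Lemma \ref{Cont}, $f=P(u,v)$ on $M$.
\end{proof}

Suppose now that $O$ is of simple kind. By Levi's theorem there is a subalgebra $\fs\subset\cH$ which restricts isomorphically onto the simple summand of $\cH|_O$. Note that $\fs\subset\cN$. Let $\mu:M\to\fs^*$ be the Poisson map $\mu(q)(f)=f(q)$, and let $C$ be the quadratic Casimir polynomial on $\fs^*$. For $\fs\simeq\sltwo$ we use bases with
\begin{equation}\label{sl2}
\{h_1,h_2\}=-h_1,\qquad\{h_1,h_3\}=-2h_2,\qquad\{h_2,h_3\}=-h_3,
\end{equation}
so that $C\circ\mu=h_1h_3-h_2^2$.

\begin{proposition}\label{Simple}
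Let $O$ be of simple kind. If $O=M$, then $\mu$ is a Poisson local diffeomorphism into a two-dimensional coadjoint orbit, and $\cH$ is the pull-back of the affine functions on $\fs^*$. If $O\neq M$, then $\fs\simeq\sltwo$ and $C\circ\mu=0$ on $O$.
\end{proposition}
\begin{proof}
On $O$, the map $\mu$ is an immersion and does not vanish. The function $C\circ\mu$ commutes with $\cH|_O$, so it equals a constant $c$ on $O$. Hence $\mu(O)$ lies in a connected component of $\{C=c\}\setminus\{0\}$, which is a coadjoint orbit. This proves the first assertion. If $O$ has a boundary point, $\mu$ vanishes there, so $c=0$. This is impossible for $\so$, whose Casimir polynomial is definite.
\end{proof}

The remaining possibility is that all open orbits are of exponential kind. There may then be infinitely many of them, with different restricted algebras.

\begin{proposition}\label{Exp}
Suppose that every open orbit is of exponential kind.
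\begin{enumerate}[1)]
\item We have $\cH=\fa\oplus\cN$, where $\fa$ and $\cN$ are abelian subalgebras. There is $H\in\fa$ such that $D=X_H|_{\cN}$ is invertible and $\fa|_O=\langle1,H\rangle|_O$ for every open orbit $O$.
\item There is a closed one-form $\theta$ on $R$ such that $\theta(X_H)=1$ and
\begin{equation}\label{theta}
\dd\eta=(D\eta)\,\theta,\qquad \eta\in\cN .
\end{equation}
If $\theta=\dd t$ on a connected open set $Q\subset R$, then $\cN|_Q$ is a space of exponential polynomials in $t$, on which $D$ acts as $\dd/\dd t$.
\item Each $\cH|_O$ is the pull-back of an algebra of class ${\rm I}_{14A}$ by a Poisson local diffeomorphism from $O$ to $\R^2$ or to $(\R/T\Z)\times\R$. In the second case $E$ consists of $T$-periodic functions.
\item If $O\neq M$, no eigenvalue of $D$ on $\cN|_O$ has zero real part.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Choose $H\in\cH$ such that the generalised kernel $\fa$ of $X_H|_{\cH}$ is a Cartan subalgebra, in particular nilpotent. In the Fitting decomposition $\cH=\fa\oplus\mathfrak b$, the operator $X_H$ is invertible on $\mathfrak b$, so $\mathfrak b\subset\cN$. This decomposition passes to each quotient $\cH|_O$.

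In a chart of Theorem \ref{Generic} write $H=c+\alpha y+\eta(x)$ with $\eta\in E$. If $\alpha=0$, then $X_H$ is nilpotent on $\cH|_O$ and $\fa|_O=\cH|_O$, which is not a nilpotent algebra. So $\alpha\neq0$, and $X_H$ is invertible on $E=\cN|_O$. It follows that $\fa|_O=\langle1,H\rangle|_O$ and that $\fa|_O\cap\cN|_O=0$.

An element of $\cN$ which vanishes on all open orbits is zero. Hence $\fa\cap\cN=0$ and $\{\cN,\cN\}=0$. The first equality gives $\mathfrak b=\cN$ and $\{\fa,\fa\}=0$.

2) In the same chart, $\theta=\dd x/\alpha$ satisfies $\theta(X_H)=1$ and (\ref{theta}). At each point of $R$ some $D\eta$ is non-zero, so (\ref{theta}) determines $\theta$ and these local forms agree on overlaps.

Define $W:M\to\cN^*$ by $W(q)(\eta)=\eta(q)$, and let $A$ be the transpose of $D$. Then (\ref{theta}) reads $\dd W=AW\theta$. On $Q$ this gives $W=e^{tA}W_0$ for a constant $W_0\neq0$.

3) Every period $\tau$ of $\theta$ on $O$ satisfies $e^{\tau A}W_0=W_0$. Since $AW_0\neq0$, the group of periods is $0$ or $T\Z$. So $\theta$ has a primitive $t$ with values in $\R$ or $\R/T\Z$, and $\{t,H\}=1$. The map $(t,H)$ has the required properties.

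4) Let $\zeta\in\cN\otimes\mathbb C$ restrict to an eigenfunction on $O$ with imaginary eigenvalue. By (\ref{theta}), $|\zeta|$ is a non-zero constant on $O$. But $\zeta$ vanishes on the non-empty boundary of $O$.
\end{proof}

\section{Local classification at singular points}

We can now state the main result.

\begin{theorem}\label{Local}
Let $\Lambda$ be any smooth Poisson structure on a surface, let $\cH$ be a Lie--Hamilton algebra and let $p$ be a point of finite type. Then the germ of $(\Lambda,\cH)$ at $p$ is equivalent to the germ at the origin of exactly one entry of Table \ref{table2}. Distinct entries, including those with distinct parameters, give non-diffeomorphic germs of Lie algebras of vector fields.
\end{theorem}

\begin{table}[ht]
\caption{\small Lie--Hamilton algebras at points of finite type, with $\Lambda=F\partial_x\wedge\partial_y$. The index $k$ runs over a finite non-empty set $K$ of positive integers, and $a,b$ are coprime integers. In S$_4$ we require $1\notin K$ when $(a,b)=(1,0)$. The last two columns give the rank of $V$ at the origin and the class at nearby regular points.}
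\label{table2}
\medskip\centering\small
\begin{tabular}{llllcl}
\hline
\# & $F$ & $\cH$ is spanned by & Parameters & Rank & Class\\
\hline
S$_1$ & $1$ & $1,\ x^2,\ xy,\ y^2$ & & $0$ & I$_5$\\[2pt]
S$_2$ & $1$ & $1,\ y,\ xy,\ x^2y$ & & $1$ & I$_5$\\[2pt]
S$_3$ & $1$ & $1,\ y,\ (ye^x)^k$ & $K$ & $1$ & I$_{14A}$\\[2pt]
S$_4$ & $1$ & $1,\ xy,\ (x^ay^b)^k$ & $K$,\ \ $a>b\geq0$ & $0$ & I$_{14A}$\\[2pt]
S$_5$ & $x$ & $1,\ y,\ (x^ay^b)^k$ & $K$,\ \ $a\geq1$, $b\geq0$ & $0$ & I$_{14A}$\\
\hline
\end{tabular}
\end{table}

It is immediate that every entry is a Lie--Hamilton algebra for which the origin is of finite type. The converse is proved in the next two subsections, and uniqueness in the third.

\subsection{Non-solvable Lie--Hamilton algebras}

\begin{lemma}\label{sl2sing}
Let $\fs\subset\cH$ be isomorphic to $\sltwo$ and let $p$ be singular. If $\fs$ does not vanish identically near $p$, then the germ of $(\Lambda,\cH)$ at $p$ is of class ${\rm S}_1$ or ${\rm S}_2$.
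\end{lemma}
\begin{proof}
All functions in $\fs\subset\cN$ vanish at $p$.

\smallskip
{\it Step 1: the vector fields of $\fs$ cannot all have zero $1$-jet at $p$.} This is an infinitesimal form of Thurston's stability argument \cite{Th}. Let $Y_1,Y_2,Y_3$ be the Hamiltonian vector fields of a basis of $\fs$, written in a chart. Each of them is a linear combination of their brackets, so
\[
\max_i|Y_i(q)|\leq c\,\max_i|Y_i(q)|\cdot\max_i|\dd Y_i(q)|
\]
for a constant $c$. If all $\dd Y_i(p)$ were zero, the $Y_i$ would vanish near $p$, and so would $\fs=\{\fs,\fs\}$.

\smallskip
{\it Step 2: $\Lambda(p)\neq0$.} Otherwise all $X_f$ vanish at $p$ and their linear parts annihilate $\ker\dd F_p\neq0$. They then lie in a solvable algebra of $2\times2$ matrices. Since $\fs$ is simple, they are zero for $f\in\fs$, contradicting Step 1.

\smallskip
{\it Step 3: some element of $\fs$ has non-zero differential at $p$.} Nilpotent elements span $\fs$, so we can choose a basis (\ref{sl2}) with $\dd h_1(p)\neq0$. Take coordinates with $h_1=y$ and $F=1$. Then
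\[
\partial_xh_2=y,\qquad \partial_xh_3=2h_2 .
\]
Thus $h_2=xy+\varphi(y)$ with $\varphi(0)=0$. Replacing $x$ by $x+\varphi(y)/y$, we get $h_2=xy$ and $h_3=x^2y+\psi(y)$. The last relation in (\ref{sl2}) gives $(y\psi)'=0$, so $\psi=0$. Hence $\fs=\langle y,xy,x^2y\rangle$. This space is invariant under translations in $x$, so we may assume that $p$ is the origin.

\smallskip
{\it Step 4: all elements of $\fs$ have zero differential at $p$.} By Step 1 and simplicity, the linear parts give a faithful representation of $\fs$. So every non-zero element of $\fs$ has order exactly two at $p$. Apply Proposition \ref{Eigen} to $H=h_2$ and $w=h_3$. We are in case (c) with $(a,b)=(2,0)$, so $F=1$, $h_2=\alpha xy$ and $h_3=\beta x^2$.

The third relation in (\ref{sl2}) gives $\alpha=1/2$. The second gives $h_1=y^2/(4\beta)+\psi(x)$. The first gives $(x^2\psi)'=0$, so $\psi=0$. Hence $\fs=\langle x^2,xy,y^2\rangle$.

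\smallskip
{\it Step 5: the rest of $\cH$.} In a small coordinate disc around $p$, the set where some element of $\fs$ is non-zero is dense. It has one or two components, each with $p$ in its closure. Each component lies in an open orbit $O\neq M$. This orbit is not of Heisenberg kind by Proposition \ref{Heis}, and it is not of exponential kind because $\cH|_O$ contains $\sltwo$. Therefore $\cH|_O=(\R\oplus\fs)|_O$.

So any $f\in\cH$ agrees on each component with an element of $\R\oplus\fs$. That element is determined by the Taylor series of $f$ at $p$, hence is the same for all components.
\end{proof}

\begin{proposition}\label{NonSolv}
Suppose that some open orbit $O\neq M$ is of simple kind. Then $\Lambda$ is symplectic, every singular point is of class ${\rm S}_1$ or ${\rm S}_2$, and $\cH=\langle1,h_1,h_2,h_3\rangle$, where (\ref{sl2}) holds and $h_1h_3=h_2^2$.
\end{proposition}
\begin{proof}
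Take $\fs\simeq\sltwo$ as in Proposition \ref{Simple}. The set of points at which $\fs$ has non-zero germ is closed and non-empty. It is also open, by Lemma \ref{Cont} at regular points and by Lemma \ref{sl2sing} at singular ones. So it is all of $M$, and every singular point is of class S$_1$ or S$_2$.

In particular $\Lambda$ vanishes nowhere, and Lemma \ref{Cont} applies to $\Omega=M$. The identities $\cH=\R\oplus\fs$ and $h_1h_3=h_2^2$ therefore extend from $O$ to $M$.
\end{proof}

\subsection{Solvable Lie--Hamilton algebras}

\begin{proposition}\label{Solv}
Suppose that every open orbit is of exponential kind, and let $H$ be as in Proposition \ref{Exp}. At a point $p$ of finite type, the germ of $(\Lambda,\cH)$ is of class ${\rm S}_3$, ${\rm S}_4$ or ${\rm S}_5$. Moreover, there is a non-flat germ $v$, which is a real eigenfunction of $X_H$, such that the germ of $\cH$ is spanned by $1$, $H$ and finitely many positive integer powers of $v$.
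\end{proposition}
\begin{proof}
Subtract a constant so that $H(p)=0$, and take the coordinates given by Lemma \ref{Prep} for the space of germs of $\cN$. Recall the map $W:M\to\cN^*$. Its zero set is the singular set, and $X_HW=AW$. Hence a trajectory of $X_H$ which meets $R$ is contained in $R$.

\smallskip
{\it Step 1: the four quadrants are regular.} Since $W$ is not flat at $p$, there is $\kappa>0$ such that the lowest homogeneous term of $W$ does not vanish at $(1,\pm\kappa)$. On each of the two lines $y=\pm\kappa x$, the map $W$ then has a zero of finite order at $p$. So the diagonals of a small box
\[
B=\{|x|<\varepsilon,\ |y|<\kappa\varepsilon\}
\]
are regular except at $p$.

In case (d), the trajectories near $p$ are circles which meet the diagonals. A punctured disc then lies in an open orbit $O\ne M$. An eigenfunction of $D$ in $\cN|_O\otimes\mathbb C$ vanishes nowhere on $O$, by (\ref{theta}), and is periodic along these circles. Its eigenvalue is thus imaginary, which contradicts Proposition \ref{Exp}.4. So case (d) does not occur.

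In cases (a), (b) and (c), every point of $B$ with $xy\neq0$ is joined to a diagonal by an arc of trajectory, which is a horizontal segment or an arc of hyperbola. Thus the four open quadrants of $B$ lie in $R$.

\smallskip
{\it Step 2: the restriction to a quadrant.} Let $Q$ be one of the quadrants. Write $\theta=\dd t$ on $Q$ and $\cN|_Q=\{\eta(t)\mid\eta\in E\}$. Parametrise the half-diagonal in $Q$ linearly as $\gamma(s)$, $s>0$, with $\gamma(0)=p$, and put $\tau(s)=t(\gamma(s))$. For every $\eta\in E\otimes\mathbb C$, the function $\eta(\tau(s))$ extends smoothly to $s=0$ and vanishes there.

Let $\lambda$ be an eigenvalue of $\dd/\dd t$ on $E$. Then $e^{\lambda\tau(s)}\to0$, so $({\rm Re}\,\lambda)\,\tau(s)\to-\infty$ as $s\to0$. This holds for all eigenvalues, so for some $\delta>0$ and all small $s$,
\[
|W(\gamma(s))|\leq e^{-\delta|\tau(s)|}.
\]
As $W\circ\gamma$ has finite order at $0$, it follows that $|\tau(s)|=O(\log(1/s))$. Consequently $e^{\lambda\tau(s)}$ is not flat:
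\[
e^{\lambda\tau(s)}=s^{m}u(s),
\]
where $m\geq1$ is an integer and $u$ is a complex unit. Taking logarithms gives $\tau(s)/\log s\to m/\lambda$. Therefore $\lambda$ is real, and $m/\lambda$ is the same for all eigenvalues.

Furthermore $te^{\lambda t}\notin E$. Otherwise $\tau(s)s^mu(s)$ would be smooth and $o(s^{m-1})$, hence $O(s^m)$, whereas $\tau$ is unbounded. We conclude that
\[
E=\langle e^{\lambda_1t},\dots,e^{\lambda_rt}\rangle,
\]
with distinct real $\lambda_j$ of the same sign. These functions have distinct finite orders along $\gamma$. In particular, an element of $\cN$ which is flat at $p$ vanishes on $Q$.

\smallskip
{\it Step 3: the germ of $\cN$.} If an element of $\cN$ vanishes on one quadrant, it is flat at $p$. By Step 2 it then vanishes on all four quadrants, hence on $B$. So $\cN|_B\to\cN|_Q$ is an isomorphism. Thus $\cN|_B$ has a basis $w_1,\dots,w_r$ of real non-flat functions with $X_Hw_j=\lambda_jw_j$.

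Pass to the coordinates of Proposition \ref{Eigen} for $w_1$. On the set $w_1\neq0$, equation (\ref{theta}) shows that $w_j/|w_1|^{\lambda_j/\lambda_1}$ is locally constant. On each open quadrant of the new coordinates this constant is non-zero, because $w_j$ is not flat.

Now let a smooth germ be equal, on each open quadrant, to a non-zero constant times $|x|^\alpha|y|^\beta$. Restricting it to lines parallel to the axes shows that $\alpha,\beta$ are non-negative integers and that the germ is a constant times $x^\alpha y^\beta$. We apply this to $w_j$ in cases (b) and (c), and to $e^{-\beta x}w_j$, with $\beta=b\lambda_j/\lambda_1$, in case (a). It follows that each $w_j$ is a constant times a positive integer power of $v$, where
\[
v=ye^x\ \text{ in case (a)},\qquad v=x^ay^b\ \text{ in cases (b) and (c)},
\]
and $(a,b)$ now denotes the exponent of $w_1$ divided by its greatest common divisor.

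\smallskip
{\it Step 4: the germ of $\fa$.} By Proposition \ref{Exp}.1, an element of $\fa$ equals $c+\alpha H$ on each quadrant. Its Taylor series at $p$ determines $c$ and $\alpha$. So the germ of $\fa$ is $\langle1,H\rangle$.

\smallskip
Cases (a), (b) and (c) thus give S$_3$, S$_5$ and S$_4$ respectively, except when (c) holds with $(a,b)=(1,0)$ and $1\in K$. In that case $\cH=\langle1,xy,x^k\rangle$ contains $x$ and is invariant under translations in $y$. Its germ at the origin is therefore equivalent to its germ at $(0,1)$. There, the coordinates $x'=-\log y$ and $y'=xy$ satisfy $\{x',y'\}=1$ and $x=y'e^{x'}$. So this germ is of class S$_3$.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}

Since $M$ has a singular point, no open orbit is of Heisenberg kind. Hence either Proposition \ref{NonSolv} or Proposition \ref{Solv} applies, and a normal form exists.

For uniqueness, suppose that a diffeomorphism identifies the germs of $V$ for two entries, and let $\Lambda,\Lambda'$ be the two bivectors after this identification. Both are invariant under $V$ and non-zero on $R$, so their ratio is locally constant on $R$. Neither is flat at the origin. Comparing Taylor series shows that the ratio is the same on all four quadrants. Thus $\Lambda'=c\Lambda$, and the two algebras $\cH$ coincide.

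The five classes are distinguished by the solvability of $\cH$, the rank of $V$ at the origin and the vanishing of $\Lambda$ there. In S$_3$, the singular set is a curve, and $K$ is the set of orders of vanishing along it of the non-zero elements of $\cN$.

In S$_4$ and S$_5$, the singular set consists of the line $x=0$ and, if $b>0$, the line $y=0$. The corresponding sets of orders are $aK$ and $bK$. The first line is recognised as the zero set of $\Lambda$ in S$_5$, and by the inequality $a>b$ in S$_4$. Since $a$ and $b$ are coprime, these data determine $a$, $b$ and $K$. \qed

\begin{corollary}\label{Analytic}
Let $\Lambda\not\equiv0$ and $\cH$ be real analytic on a connected analytic surface. If $\cH$ is not abelian, its germ at every point is given by Table \ref{table1} or Table \ref{table2}. If $\cH$ is abelian, its germ at every point consists of convergent power series in a single real analytic germ.
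\end{corollary}
\begin{proof}
An analytic $\cH$ with a flat point is abelian, which proves the first assertion. If $\cH$ is abelian and $g\in\cH$ is not constant, then $\dd f\wedge\dd g=0$ for all $f\in\cH$.

By the factorisation theorem of Mattei and Moussu \cite{MM}, the holomorphic germs $f$ with $\dd f\wedge\dd g=0$ form a ring $\mathbb C\{g_0\}$ of convergent power series in one germ $g_0$ vanishing at the point. As $g$ is real, this ring is stable under conjugation of Taylor coefficients. It therefore contains the real and imaginary parts of $g_0$, and one of them is again a generator.
\end{proof}

\section{Flat points}

We first determine the Lie algebras that can have a flat point.

\begin{definition}
A finite-dimensional real Lie algebra is {\it of hyperbolic type} if it has the form $\fa\ltimes(\fn_1\oplus\dots\oplus\fn_s)$ with $s\geq0$, where $\fa$ and $\fn_1\oplus\dots\oplus\fn_s$ are abelian and
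\[
[\eta,G]=\ell_i(G)\,A_i\eta,\qquad \eta\in\fn_i,\quad G\in\fa .
\]
Here $\ell_i\in\fa^*$ is non-zero, and the endomorphism $A_i$ of $\fn_i$ has no eigenvalue with zero real part.
\end{definition}

\begin{theorem}\label{Flat}
\mbox{}
\begin{enumerate}[1)]
\item If $\cH$ has a flat point, then all its open orbits are of exponential kind, and both $\cH$ and $V$ are of hyperbolic type.
\item Every Lie algebra of hyperbolic type is isomorphic to a Lie algebra of Hamiltonian vector fields on $(\R^2,\partial_x\wedge\partial_y)$ for which the origin is flat and no non-zero element vanishes near the origin.
\end{enumerate}
\end{theorem}
\begin{proof}
1) By Propositions \ref{Heis} and \ref{NonSolv}, all open orbits are of exponential kind, and none of them is $M$. We use the notation of Proposition \ref{Exp}. For each open orbit $O$ there is $\ell_O\in\fa^*$, with $\ell_O(H)=1$, such that $G-\ell_O(G)H$ is constant on $O$ for all $G\in\fa$. Hence $X_G=\ell_O(G)D$ on $\cN|_O$.

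As $\cN$ is finite-dimensional, restriction embeds it in a finite direct sum of spaces $\cN|_O$. By Proposition \ref{Exp}.4, no eigenvalue of $D$ has zero real part. The operators $D^{-1}X_G$ are simultaneously diagonalisable on that direct sum, hence on its invariant subspace $\cN$. Their joint eigenspaces $\fn_i$ are stable under $D$, and $X_G=\ell_i(G)D$ on $\fn_i$, where $\ell_i$ is one of the $\ell_O$. So $\cH$ is of hyperbolic type.

The kernel of $\cH\to V$ is central. It therefore lies in $\fa$ and is annihilated by all $\ell_i$. Hence $V$ is of hyperbolic type too.

\smallskip
2) We use the familiar device of placing different quotients on disjoint open sets. Let $\fg\neq0$ be of hyperbolic type. Splitting the $\fn_i$ further, we may assume that each $A_i$ is a single real Jordan block. Changing the signs of both $\ell_i$ and $A_i$, we may assume that its eigenvalues have positive real part. Then $(\fn_i,A_i)$ can be identified with $(E_i,\dd/\dd t)$, where $E_i$ is a space of exponential polynomials that decay exponentially as $t\to-\infty$. After adding some indices with $E_i=0$, we may also assume that the $\ell_i$ span $\fa^*$.

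For $m\geq1$ put
\begin{equation}\label{Jm}
J_m=(4^{-m},2\cdot4^{-m}),\qquad \psi_m(y)=-\frac{1}{(y-4^{-m})(2\cdot4^{-m}-y)}\quad(y\in J_m).
\end{equation}
Choose smooth functions $\chi_m$ with pairwise disjoint compact supports in $(0,1)$ and $\chi_m(y)=y$ on $J_m$. Choose also a sequence $i(m)$ which takes each index infinitely often. For $G\in\fa$ and $\eta\in E_i$ define
\[
h_G=\sum_m\varepsilon_m\,\ell_{i(m)}(G)\,\chi_m(y),\qquad
h_\eta=\sum_{i(m)=i}\delta_m\,\eta\Big(\frac{x}{\varepsilon_m}+\psi_m(y)\Big).
\]
The $m$-th term of $h_\eta$ is extended by zero outside $\R\times J_m$. It is smooth because $\eta$ and its derivatives decay exponentially at $-\infty$.

Choose first $\varepsilon_m>0$ and then $\delta_m>0$ so small that, for $G$ and $\eta$ in fixed bases, the $m$-th terms have $C^m$ norm less than $2^{-m}$ on $[-m,m]^2$. The series then converge in $C^\infty(\R^2)$ to functions which are flat at the origin.

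On each strip $\R\times J_m$ one checks directly that
\[
\{h_G,h_{G'}\}=0,\qquad\{h_\eta,h_\zeta\}=0,\qquad\{h_\eta,h_G\}=\ell_i(G)\,h_{\eta'}\quad(\eta\in E_i).
\]
The first identity holds everywhere. Outside the strips, all $h_\eta$ and their differentials vanish, so the other two hold there as well. Thus $h:\fg\to C^\infty(\R^2)$ is a morphism of Lie algebras.

Suppose that $h_G+\sum_ih_{\eta_i}$, with $\eta_i\in E_i$, is constant near the origin. Differentiating on a strip with $i(m)=i$, first in $x$ and then in $y$, gives $\eta_i=0$ and $\ell_i(G)=0$. This holds for all $i$, so $G=0$. Hence the morphism $z\mapsto-X_{h_z}$ is injective, even on germs at the origin.
\end{proof}

In contrast with their algebraic structure, flat germs themselves cannot be listed. We identify subsets of the positive integers with points of $\{0,1\}^{\mathbb N}$.

\begin{proposition}\label{Wild}
There is a family of Lie--Hamilton algebras $\cH_S$ on $(\R^2,\partial_x\wedge\partial_y)$, indexed by the infinite sets $S$ of positive integers, with the following properties. The origin is flat and $V\simeq\mathfrak h_2$ for every $S$. Any countable collection of real-valued Borel functions of $S$ which are invariant under equivalence of germs at the origin takes identical values on uncountably many pairwise inequivalent germs.
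\end{proposition}
\begin{proof}
With the notation (\ref{Jm}), extend $e^{\psi_m}$ by zero outside $J_m$. Choose $\delta_m>0$ such that $\delta_me^{\psi_m}$ has $C^m$ norm less than $2^{-m}$, and put
\[
\varphi_S=\sum_{m\in S}\delta_me^{\psi_m},\qquad \cH_S=\langle1,\ y,\ \varphi_S(y)e^x\rangle .
\]
The singular set of $\cH_S$ is $\R\times C_S$, where $C_S=\R\setminus\bigcup_{m\in S}J_m$.

Let $\Phi$ be an equivalence from the germ of $\cH_S$ to that of $\cH_{S'}$. Then $y\circ\Phi=cy+c'\varphi_Se^x$, and $c\neq0$ because $\varphi_S$ is flat at $0$. On the singular set this reduces to $y\circ\Phi=cy$. Hence $cC_S$ and $C_{S'}$ have the same germ at $0$. Comparing endpoints of the intervals shows that $c$ is a power of $2$, and $c$ determines $S'$ up to a finite set. So each equivalence class contains only countably many members of the family.

On the other hand, changing finitely many elements of $S$ does not change the germ. By Kolmogorov's zero--one law, the given invariants are almost surely constant for the fair coin-tossing measure. A set of full measure is uncountable, so it meets uncountably many equivalence classes.
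\end{proof}

\section{Global classification}

\begin{theorem}\label{Global}
Let $\cH$ be a Lie--Hamilton algebra on a connected Poisson surface $(M,\Lambda)$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item There are no singular points. Then $\cH$ is the pull-back, by a Poisson local diffeomorphism $M\to N$, of one of these models:
\begin{itemize}
\item $N=\R^2$, with an algebra of Heisenberg or exponential kind from Table \ref{table1};
\item $N=(\R/T\Z)\times\R$, with an algebra ${\rm I}_{14A}$ whose space $E$ is $T$-periodic;
\item a two-dimensional coadjoint orbit $N$ of $\so$ or $\sltwo$, with the affine functions.
\end{itemize}
\item There are singular points, all of class ${\rm S}_1$ or ${\rm S}_2$. Then $\Lambda$ is symplectic and $\cH=\langle1,h_1,h_2,h_3\rangle$, where (\ref{sl2}) holds and $h_1h_3=h_2^2$.
\item There are singular points, all of class ${\rm S}_3$, ${\rm S}_4$ or ${\rm S}_5$. Then there are $H,w\in C^\infty(M)$, with $w$ nowhere flat, and a finite set $K$ of positive integers with $\gcd K=1$, such that
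\[
\{w,H\}=w,\qquad\cH=\langle 1,\ H,\ w^k\ (k\in K)\rangle .
\]
\item There is a flat point. Then $\cH$ and $V$ are of hyperbolic type. On each connected component of the open set of non-flat points, the restriction of $\cH$ satisfies (iii), or satisfies (i) with a model of class ${\rm I}_{14A}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The four cases exclude each other. If $R=M$, then (i) follows from Propositions \ref{Heis}, \ref{Simple} and \ref{Exp}.3. If $R\neq M$ and some open orbit is of simple kind, (ii) is Proposition \ref{NonSolv}. In the remaining cases all open orbits are of exponential kind.

Suppose that $R\neq M$ and that there is no flat point. By Proposition \ref{Solv}, the set $R$ is dense and Lemma \ref{Cont} applies to $\Omega=M$. So $\cH$ is isomorphic to its germ at any point. Looking at a singular point and rescaling $H$, we obtain a basis $1,H,w_k$ $(k\in K)$ of $\cH$ with $X_Hw_k=kw_k$, where $K$ is a set of positive integers with $\gcd K=1$. Choose integers $m_k$ with $\sum_km_kk=1$.

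We claim that near each point there is a smooth non-flat function $u$ with $X_Hu=u$ and $w_k=c_ku^k$, for non-zero constants $c_k$. At a regular point take $u=e^t$, where $\dd t=\theta$. At a singular point take the germ $v$ of Proposition \ref{Solv}, with eigenvalue $\lambda$. Then $w_k=c_kv^{k/\lambda}$, and all $k/\lambda$ are positive integers. So $1/\lambda=\sum_km_k(k/\lambda)$ is a positive integer, and $u=v^{1/\lambda}$ works.

The function $w=\prod_kw_k^{m_k}$, defined on $R$, is locally a non-zero constant times $u$. It therefore extends to a smooth, nowhere flat function on $M$, with $\{w,H\}=w$. Near each point, $w_k$ is a constant times $w^k$. This constant is uniquely determined, hence the same on all of $M$. This proves (iii).

Finally, if there is a flat point, apply Theorem \ref{Flat}, and apply the cases already proved to each component of the set of non-flat points.
\end{proof}

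Conversely, any Poisson local diffeomorphism as in (i), and any functions satisfying the relations in (ii) or (iii), define a Lie--Hamilton algebra.

\begin{corollary}\label{Abstract}
For a finite-dimensional real Lie algebra $\fg$, the following are equivalent:
\begin{enumerate}[1)]
\item $\fg$ is isomorphic to a Lie algebra of smooth Hamiltonian vector fields on some connected Poisson surface;
\item the same holds on the standard symplectic plane;
\item $\fg$ is of hyperbolic type, or is isomorphic to one of
\[
\so,\qquad\sltwo,\qquad\sltwo\ltimes\R^2,\qquad\R\ltimes_A\R^r,\qquad
\langle\partial_x,\partial_y,x\partial_x-y\partial_y,x\partial_y,\dots,x^r\partial_y\rangle,
\]
where $r\geq1$ and $A$ is a matrix with a cyclic vector.
\end{enumerate}
\end{corollary}
\begin{proof}
The displayed algebras are the algebras $V$ of Table \ref{table1}. Indeed, $\dd/\dd x$ acting on a finite-dimensional space of functions has a cyclic vector, and every matrix with a cyclic vector arises in this way. The classes P$_1$ and I$_8$ are also of the form $\R\ltimes_A\R^2$ with $A$ cyclic. In case (iii) of Theorem \ref{Global}, $V$ is of hyperbolic type. Hence 1) implies 3).

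Assume 3). Algebras of hyperbolic type are realised by Theorem \ref{Flat}, those of Heisenberg or exponential kind by Table \ref{table1}, and $\sltwo$ by S$_1$. For $\so$, pull back the linear functions on the unit sphere by the area-preserving map which sends $(x,y)$ to the point of longitude $x\cosh^2y$ and height $\tanh y$. So 3) implies 2), which trivially implies 1).
\end{proof}

For example, $\mathfrak h_2\oplus\mathfrak h_2$ is of hyperbolic type, so it occurs. It is not among the displayed algebras, so by Corollary \ref{Analytic} and Lemma \ref{Cont} it has no analytic realisation on a connected surface. Neither $\mathfrak{gl}(2)$ nor the direct sum of $\R$ and the three-dimensional Heisenberg algebra occurs at all.

\begin{corollary}\label{Zeros}
If $\Lambda$ vanishes at some point of $M$, then $V$ is of hyperbolic type. If $\Lambda$ and its first derivatives vanish at $p$, then $p$ is flat for every Lie--Hamilton algebra.
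\end{corollary}
\begin{proof}
In cases (i) and (ii) of Theorem \ref{Global}, $\Lambda$ is symplectic. In Tables \ref{table1} and \ref{table2}, the $1$-jet of $\Lambda$ is non-zero.
\end{proof}

\section{Applications}

We return to some of the systems studied in \cite{BBHLS}, at the points which were excluded there. In each case we assume that the $t$-dependent coefficients are general enough to generate the whole Lie algebra indicated.

\subsection{Oscillators and Riccati equations}

The harmonic oscillator with $t$-dependent frequency has Hamiltonian $\frac12(y^2+\omega^2(t)x^2)$, and its equilibrium is of class S$_1$. The cotangent lift of the Riccati equation,
\[
\frac{\dd x}{\dd t}=a_0(t)+a_1(t)x+a_2(t)x^2,\qquad\frac{\dd y}{\dd t}=-\big(a_1(t)+2a_2(t)x\big)y,
\]
is of class S$_2$ along $y=0$. Both systems are of class I$_5$ at regular points. By Theorems \ref{Local} and \ref{Flat}, they are the only singularities that a non-solvable Lie--Hamilton system on a surface can have.

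The complex Riccati equation with real coefficients is of class P$_2$ away from the real axis, on which its rank drops to one. It follows that no smooth Poisson structure makes it a Lie--Hamilton system around a point of that axis.

\subsection{Generalised Buchdahl equations}

The system
\[
\frac{\dd x}{\dd t}=y,\qquad\frac{\dd y}{\dd t}=a(x)y^2+b(t)y
\]
is treated in \cite{BBHLS} on $y\neq0$. Let $\alpha'=a$, and put
\[
\Lambda=ye^{\alpha(x)}\partial_x\wedge\partial_y,\qquad w=ye^{-\alpha(x)},\qquad H=-\int_0^xe^{-\alpha(s)}\,\dd s .
\]
The system is Hamiltonian on the whole plane, with Hamiltonian $w+b(t)H$, and $\{w,H\}=w$. The functions $(w,H)$ are global coordinates, in which $\Lambda=w\,\partial_w\wedge\partial_H$. So every point of the line $y=0$ is of class S$_5$ with parameters $(1,0)$ and $K=\{1\}$.

\subsection{Predator--prey systems}

For a real constant $b$, the system
\[
\frac{\dd x}{\dd t}=bx+c(t)y+f(t)y^2,\qquad\frac{\dd y}{\dd t}=y
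\]
has the Lie algebra $\langle bx\partial_x+y\partial_y,\ y\partial_x,\ y^2\partial_x\rangle$. It is a Lie--Hamilton system on $y\neq0$ for every $b$ \cite{BBHLS}. On each side of $y=0$, a compatible bivector is a non-zero multiple of $|y|^{b+1}\partial_x\wedge\partial_y$, and the Hamiltonian of the first vector field is a non-zero multiple of $x|y|^{-b}$ plus a constant. Both extend smoothly across $y=0$ only if $b\in\{-1,0\}$.

For $b=0$ we get $F=y$ and $\cH=\langle1,x,y,y^2\rangle$. All points of $y=0$ are of class S$_5$ with parameters $(1,0)$ and $K=\{1,2\}$.

For $b=-1$ we get $F=1$ and $\cH=\langle1,xy,y^2,y^3\rangle$. The origin is of class S$_4$ with parameters $(1,0)$ and $K=\{2,3\}$. The other points of $y=0$ are of class S$_3$ with the same $K$.

\section{Discussion and open problems}

Every point of a smooth Lie--Hamilton system on a surface is regular, of finite type or flat. Regular points are covered by \cite{BBHLS}, and points of finite type by the five classes of Table \ref{table2}. At flat points we have determined the possible Lie algebras and the structure of the open orbits. We have not given normal forms there, and Proposition \ref{Wild} shows that no list indexed by Borel numerical invariants exists.

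Two questions remain. In cases (ii) and (iii) of Theorem \ref{Global} we know the algebra globally and its germ at every point, but we have not classified the ways in which open orbits can be glued along the singular set. For complete vector fields one may hope for a combinatorial answer. It would also be natural to study three-dimensional Poisson manifolds. Their symplectic leaves have dimension at most two, so our results apply leaf by leaf, and the problem is to understand how the classes vary from one leaf to another.

\end{document}
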